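\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\bsl}{\backslash}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
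\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\lt}{lt}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Prescribed growth of torsion]{Prescribed growth of torsion in the cohomology of arithmetic hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all growth rates of the torsion in the cohomology of finite covers of a non-compact arithmetic hyperbolic $3$-manifold, for the sequences of covers considered by M\"uller and Rochon and for coefficients $\Sym^p\otimes\overline{\Sym}{}^q$ with $|p-q|\ge3$. They fill the closed interval between $0$ and the rate given by the $L^2$-torsion. In particular, the lower bound stated by M\"uller and Rochon does not hold for general sequences of non-congruence subgroups.
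\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to find the exact range of possible growth rates of torsion in the cohomology of finite covers of a non-compact arithmetic hyperbolic $3$-manifold. We first recall what happens in the compact case. For a cocompact arithmetic subgroup of $\SL(2,\C)$ and a strongly acyclic module, Bergeron and Venkatesh \cite{BV} proved that the torsion in $H^2$ grows exponentially with the volume, at a rate given by the $L^2$-torsion. Their argument applies whenever the injectivity radius of the covers tends to infinity. It does not matter whether the covers are congruence covers.

When there are cusps, the rational cohomology does not vanish, and the covolume of the lattice of integral Eisenstein classes enters the problem. For congruence subgroups of Bianchi groups, Pfaff \cite{Pf} obtained exponential growth and Raimbault \cite{Ra} proved the expected upper bound. M\"uller and Rochon \cite[Theorem~1.1]{MR2} stated a lower bound equal to one half of the expected rate. Their statement covers all odd dimensions, and its hypotheses on the sequence of covers are purely geometric. They conjectured that the factor one half can be removed for congruence subgroups \cite[Conjecture~1.10]{MR2}. Congruence subgroups of other groups of $\Q$-rank one are studied in \cite{MR3,Ber}.

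To state our result we need some notation. Let $F=\Q(\sqrt{-D})$ be an imaginary quadratic field, let $\cO$ be its ring of integers and put $\Gamma(D)=\SL(2,\cO)$. For a positive integer $N$, let $\Gamma[N]$ be the principal congruence subgroup of level $N$. We fix a subgroup $\Gamma\subset\Gamma[3]$ of finite index. Up to conjugation and commensurability, every non-cocompact arithmetic lattice in $\SL(2,\C)$ is of this form. The group $\Gamma$ is torsion-free and its cusp stabilizers are unipotent.

By a \emph{module} we mean a non-zero $\Gamma$-stable lattice $L$ in a $\Q$-rational representation of $\Res_{F/\Q}\SL(2)$ such that the representation $\varrho$ of $\SL(2,\C)$ on $V=L\otimes\R$ is a direct sum of complex representations
\[
V_{p,q}=\Sym^p(\C^2)\otimes\overline{\Sym^q(\C^2)},\qquad p\neq q.
\]
These are the strongly $L^2$-acyclic modules of \cite{MR2}. We call $L$ \emph{convergent} if $|p-q|\ge3$ for every summand. The expected growth rate is
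\[
c(L)=-2\,t^{(2)}_{\bH^3}(\varrho)>0,
\]
where $t^{(2)}_{\bH^3}(\varrho)$ is the $L^2$-torsion per unit volume, normalized as in \cite{MR2}.

Let $\{\Gamma_i\}$ be a sequence of finite index subgroups of $\Gamma$ and put $X_i=\Gamma_i\bsl\bH^3$. For a cusp torus $T$ of $X_i$, let $k_T$ be its degree over the corresponding cusp torus of $\Gamma\bsl\bH^3$. We call the sequence \emph{admissible} if it satisfies the hypotheses of \cite[Theorem~1.1]{MR2}:
\begin{enumerate}
\item[(A1)] it is cusp-uniform, that is, the shapes of the cusp tori stay in a compact set;
\item[(A2)] the length of the shortest closed geodesic of $X_i$ tends to infinity;
\item[(A3)] $\sum_T(1+\log k_T)=o(\vol(X_i))$, where $T$ runs over the cusp tori of $X_i$.
\end{enumerate}
We prove the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] For every module $L$ and every admissible sequence,
\[
\limsup_{i\to\infty}\frac{\log|H^2_{\tor}(X_i;L)|}{\vol(X_i)}\le c(L),\qquad
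\lim_{i\to\infty}\frac{\log|H^j_{\tor}(X_i;L)|}{\vol(X_i)}=0\quad(j\neq2).
\]
\item[(ii)] Let $\theta\in[0,1]$ and let $\Gamma_1^*,\Gamma_2^*,\dots$ be arbitrary finite index subgroups of $\Gamma$. There is a decreasing admissible sequence with $\Gamma_i\subset\Gamma_i^*$ and $\bigcap_i\Gamma_i=\{1\}$ such that, for all convergent modules $L$ simultaneously,
\begin{equation}\label{rate}
\lim_{i\to\infty}\frac{\log|H^2_{\tor}(X_i;L)|}{\vol(X_i)}=\theta\,c(L).
\end{equation}
\end{enumerate}
\end{theorem}

Part (i) follows from \cite{MP,MR1} by the argument of \cite{Ra} and \cite[\S5]{MR2}. We include it to show that no other rates occur. The new result is part (ii). Taking $\theta<1/2$ and applying \eqref{rate} to $L$ and to its dual gives the following.

\begin{corollary}\label{false}
For every $\Gamma$ as above and every convergent module, there are decreasing sequences which satisfy all the hypotheses of \cite[Theorem~1.1]{MR2} but not its conclusion. No positive constant can replace the lower bound stated there.
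\end{corollary}

For example, $L_m=\Sym^m(\cO^2)$ is convergent for $m\ge3$. By the value of the $L^2$-torsion recalled in \cite[\S5]{MR2}, the set of growth rates of $H^2_{\tor}(X_i;L_{2\ell})$ along admissible sequences is, for $\ell\ge2$, exactly
\[
\Big[\,0,\ \frac2\pi\Big(\ell(\ell+1)+\frac16\Big)\Big].
\]

\begin{remark}
The step of \cite{MR2} which fails is the estimate (4.4) in the middle degree; our numbering is that of the arXiv version. The long exact sequence of the pair proves this estimate for the whole lattice $H^n_{\free}$ of the boundary. It is then applied to the sublattice $H^n_{\free}\cap H^n_+$. The ratio of the two indices measures the denominators of the scattering matrix, and is not controlled by the torsion. The analytic results of \cite{MP,MR1} are not affected. They show that along the sequences of Theorem~\ref{main}(ii) the covolume of the integral Eisenstein classes of degree one grows at the complementary rate $(1-\theta)c(L)$; see Proposition~\ref{formula}. Our proof of the case $\theta=0$ makes no use of analytic torsion.
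\end{remark}

\begin{remark}
We do not claim that our subgroups are normal or congruence subgroups. Thus Theorem~\ref{main} neither proves nor disproves \cite[Conjecture~1.10]{MR2}. It shows that the congruence hypothesis in that conjecture cannot be dropped, even for strongly acyclic coefficients, in contrast with the compact case. We do not treat higher dimensions, nor part (ii) for $|p-q|\in\{1,2\}$, where the series of \S\ref{eis} no longer converge absolutely. For trivial coefficients, where there is no spectral gap, cofinal towers without homology torsion were constructed by Guo \cite{Gu} by doubling right-angled polyhedra.
\end{remark}

The proof uses a closed totally geodesic surface $Y$ and has three ingredients. First, a suitable deep cover has very little torsion \emph{relative to the preimage of $Y$}, however small the area of $Y$ is compared with the volume. We deduce this from virtual fibering \cite{Ag} and from Jaikin-Zapirain's theorem on $L^2$-closures in free groups \cite{JZ}. The long cyclic direction is used here much as in \cite{ABFG}. Second, every finite cover $Z$ of $Y$ embeds in a cover, of volume proportional to the area of $Z$, whose Eisenstein classes restrict onto the cohomology of $Z$. Inserting such covers along the preimage of $Y$ turns the relative bound into an absolute one and gives $\theta=0$. Third, we construct covers whose torsion has maximal order and small exponent. Such torsion survives cutting and pasting along a small surface, so the two kinds of covers can be mixed in any proportion.

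In \S\ref{prelim} we collect some elementary estimates and fix the surface $Y$. In \S\ref{covol} we estimate covolumes, prove part (i) and construct the covers with maximal torsion. The restriction of Eisenstein classes is studied in \S\ref{eis}, and the relative torsion in \S\ref{rel}. Part (ii) is proved in \S\ref{proof}.

\section{Preliminaries}\label{prelim}

From now on we remove fixed cusp neighbourhoods from $\Gamma\bsl\bH^3$ and their preimages from all finite covers. Thus a cover $X$ is a compact manifold whose boundary $\pa X$ is a union of flat tori, while $\vol(X)$ still denotes the volume of the complete manifold. Unless other coefficients are shown, homology and cohomology are taken with coefficients in a module $L$. Constants may depend on $L$ and $\Gamma$.

For a finitely generated abelian group $A$ put $\lt A=\log|A_{\tor}|$. By Poincar\'e--Lefschetz duality,
\[
\lt X:=\lt H^2(X)=\lt H_1(X,\pa X).
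\]
If $A_0\to A_1\to A_2\to A_3$ is exact and the image of $A_0$ is finite, then
\begin{equation}\label{exact}
\lt A_2\le\lt A_1+\lt A_3.
\end{equation}

We recall the structure of the real cohomology from \cite[\S2 and Lemma~3.2]{MR2}. There is an orthogonal decomposition $H^1(\pa X;V)=H^1_+\oplus H^1_-$, which is defined over $\Q$ and compatible with pull-back. One has $H^0(X;V)=0$, and restriction to the boundary induces isomorphisms
\begin{equation}\label{eisiso}
H^1(X;V)\cong H^1_-(\pa X;V),\qquad H^2(X;V)\cong H^2(\pa X;V).
\end{equation}
By duality, the second isomorphism implies that
\begin{equation}\label{interior}
H_1(X)\to H_1(X,\pa X)\quad\text{has finite image.}
\end{equation}
The holonomy on a boundary torus is unipotent. Hence pull-back and transfer along a finite cover of such a torus are isomorphisms with coefficients in $V$, and the rank of $H^2(X)$ is a fixed multiple of the number of cusps.

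The following estimate is due to Gabber; see \cite{So}.

\begin{lemma}\label{gabber}
Let $A\subset\Z^n$ be a subgroup and let $a_1,\dots,a_s\in A$ be a basis of $A\otimes\Q$. Then $\lt(\Z^n/A)\le\sum_j\log|a_j|$.
\end{lemma}

\begin{proof}
The order of the torsion is at most the index of $\sum\Z a_j$ in $\Z^n\cap(A\otimes\Q)$. The first lattice has covolume at most $\prod|a_j|$, and the second has covolume at least $1$.
\end{proof}

Applied to cellular chains, this gives the following \emph{linear bound}: for a fixed finite CW pair with a fixed local system, $\lt H_j$ of a finite cover is at most a constant times the degree of the cover.

\begin{lemma}\label{H0}
For a connected cover $X$ and a component $T$ of $\pa X$, we have $\lt H_0(T)=O(1+\log k_T)$ and $\log|H_0(X)|=O(\log(2+\vol(X)))$.
\end{lemma}

\begin{proof}
If $u\in\Gamma$ is unipotent, then $1+u+\dots+u^{k-1}$ has determinant $k^{\rk L}$ on $L$. So $(u^k-1)L$ has index at most $k^{\rk L}$ in $(u-1)L$. For the first estimate apply this, with $k=k_T$, to two generators of the cusp group of $\Gamma$. For the second, fix unipotents $u_j\in\Gamma$ with $\sum_j(u_j-1)V=V$. Each $u_j$ has a power in $\pi_1X$ whose exponent is positive and at most $[\Gamma:\pi_1X]$.
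\end{proof}

We call a finite index subgroup of $\Gamma$, and the corresponding cover, \emph{homothetic} if each of its cusp groups is the group of $k$th powers of a maximal unipotent subgroup of $\Gamma(D)$, with $k$ depending on the cusp. Only finitely many cusp shapes then occur. Any sequence of homothetic subgroups $\Gamma_i\subset\Gamma[i!]$ is therefore admissible. Every unipotent element of $\Gamma[N]$ is an $N$th power in $\Gamma(D)$. Hence, for any $\Gamma'\subset\Gamma$ of finite index, $\Gamma'\cap\Gamma[j!]$ is homothetic when $j$ is large.

\begin{definition}
A \emph{marked group} is a triple $(\Gamma_0,\Lambda,r)$ such that:
\begin{enumerate}
\item $\Gamma_0\subset\Gamma$ is homothetic, the corresponding cover $X_0$ fibers over the circle, and every cusp group injects into $H_1(\Gamma_0;\Q)$;
\item $\Lambda\subset\Gamma_0$ is the fundamental group of a closed, connected, oriented, embedded totally geodesic surface $Y$;
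\item $r\colon\Gamma_0\to\Lambda$ is a retraction which kills all unipotent elements.
\end{enumerate}
\end{definition}

After an isotopy we regard $Y$ as lying in the interior of $X_0$. It is non-separating, since $r$ has degree one on $Y$ and degree zero on the boundary tori. Hence all its lifts to finite covers are non-separating. If $\Lambda'\subset\Lambda$ has finite index, then $(r^{-1}(\Lambda'),\Lambda',r)$ is again a marked group. We also use the subgroups
\begin{equation}\label{Hj}
\Delta_j=\{\gamma\in\Gamma_0:\ \gamma\equiv r(\gamma)\bmod j!\}.
\end{equation}
They have finite index and decrease to $\Lambda$. They contain the same unipotent elements as $\Gamma_0\cap\Gamma[j!]$, so they are homothetic for large $j$.

\begin{lemma}\label{marked}
Every finite index subgroup of $\Gamma$ contains a marked group.
\end{lemma}

\begin{proof}
By Agol \cite{Ag}, it has a fibered finite index subgroup which is RFRS. In such a group every non-trivial element has infinite order in the abelianization of some finite index subgroup containing it. We apply this twice to each of the finitely many conjugacy classes of cusp groups and pass to a normal subgroup. This gives a fibered group $\Gamma'$ whose cusp groups inject into $H_1(\Gamma';\Q)$. Both properties pass to finite index subgroups.

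Let $\Lambda\subset\Gamma'$ be a cocompact Fuchsian subgroup which preserves each of its two discs \cite[\S9.6]{MaR}. Let $G$ be the quotient of $\Gamma'$ by the normal closure of sufficiently deep finite index subgroups of the cusp groups. Then $G$ is hyperbolic and virtually compact special \cite[Theorems~15.6 and~17.14]{Wi}; see also \cite[Theorem~2]{Ei}. Moreover $\Lambda$ maps isomorphically onto a quasiconvex subgroup of $G$ \cite[\S4]{AGM}. Quasiconvex subgroups of compact special hyperbolic groups are virtual retracts \cite{HW}. So, after replacing $\Lambda$ by a finite index subgroup, some torsion-free finite index subgroup of $G$ retracts onto $\Lambda$. Its preimage $\Gamma_0$ satisfies (3), because unipotent elements have finite order in $G$.

Only finitely many double cosets $\Lambda\gamma\Lambda\ne\Lambda$ in $\Gamma_0$ carry the plane of $\Lambda$ to a plane which meets it. For large $j$ the group $\Delta_j$ of \eqref{Hj} avoids all of them, and $(\Delta_j,\Lambda,r)$ is a marked group.
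\end{proof}

Finally we describe our cutting and pasting. Cutting a cover of $X_0$ along a lift of $Y$ produces a positive and a negative boundary surface. Suppose that several covers are cut in this way and that the positive surfaces are glued to the negative ones by isomorphisms of covers of $Y$. The result is again a cover of $X_0$. The cusps are not changed, so it is homothetic if the original covers are.

\section{Estimates of covolumes}\label{covol}

We give $H^*(\pa X;V)$ the $L^2$-metric of harmonic forms. Let $R_1(X)$ and $R_2(X)$ be the covolumes of the images of $H^1(X)$ and $H^2(X)$ under the isomorphisms \eqref{eisiso}.

\begin{proposition}\label{formula}
For every module $L$ and every admissible sequence,
\[
\lim_{i\to\infty}\frac{\lt X_i+\log R_1(X_i)}{\vol(X_i)}=c(L),\qquad
\liminf_{i\to\infty}\frac{\log R_1(X_i)}{\vol(X_i)}\ge0 .
\]
\end{proposition}

\begin{proof}
Let $\tau(X)$ be the Reidemeister torsion of $\varrho$ with respect to bases which are orthonormal in the sense of \eqref{eisiso}. The results of \cite{MP,MR1} give
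\[
\lim_{i\to\infty}\frac{\log\tau(X_i)}{\vol(X_i)}=t^{(2)}_{\bH^3}(\varrho).
\]
This is \cite[(1.15)]{MR2}, where it is stated for $\varrho\oplus\varrho^*\cong\varrho\oplus\varrho$. Cheeger's formula \cite[(1.16)]{MR2} reads
\[
-2\log\tau(X)=\lt X+\log R_1(X)-\lt H^1(X)-\log R_2(X).
\]
By the universal coefficient theorem and Lemma~\ref{H0} for the dual of $L$, we have $\lt H^1(X_i)=o(\vol(X_i))$.

Let $\pi\colon T\to T_0$ be the covering of a boundary torus of $\Gamma\bsl\bH^3$ by one of $X_i$. Then $\pi^*$ multiplies lengths by $\sqrt{k_T}$, and the transfer shows that
\[
k_TH^j_{\free}(T)\subset\pi^*H^j_{\free}(T_0)\subset H^j_{\free}(T).
\]
By (A3), the logarithms of the covolumes of $H^2_{\free}(\pa X_i)$ and of the projection of $H^1_{\free}(\pa X_i)$ to $H^1_-$ are therefore $o(\vol(X_i))$. The second lattice contains the image of $H^1(X_i)$, which gives the lower bound for $R_1$. The first contains the image of $H^2(X_i)$ with index at most $|H^3(X_i,\pa X_i)|=|H_0(X_i)|$. So $\log R_2(X_i)=o(\vol(X_i))$.
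\end{proof}

Since $H^0(X_i)=H^3(X_i)=0$, the proposition and the estimate for $\lt H^1(X_i)$ prove Theorem~\ref{main}(i). Arguing by contradiction, we also get a uniform statement. For every $\eps>0$ there is $N_\eps$ such that every homothetic cover $X$ with $\pi_1X\subset\Gamma[N_\eps]$ satisfies
\begin{equation}\label{uniform}
\big|\lt X+\log R_1(X)-c(L)\vol(X)\big|\le\eps\vol(X),\qquad \log R_1(X)\ge-\eps\vol(X).
\end{equation}

Let $e(X)$ denote the exponent of $H^2_{\tor}(X)$.

\begin{proposition}\label{good}
Fix finitely many modules, a number $\eps>0$ and a marked group $(\Gamma_0,\Lambda,r)$ with $\Gamma_0\subset\Gamma[N_\eps]$. For every $\delta>0$ there are connected homothetic covers $X$ of $X_0$, of arbitrarily large volume, to which $Y$ lifts with degree one and which satisfy, for each of these modules,
\[
|\lt X-c(L)\vol(X)|\le2\eps\vol(X),\qquad \log e(X)\le\delta\vol(X).
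\]
\end{proposition}

\begin{proof}
A generic homomorphism $\psi_0\colon\Gamma_0\to\Z^2$ is injective on every cusp group. Then so is $\psi=\psi_0-\psi_0\circ r$, and $\psi$ kills $\Lambda$. For every large prime $k$, the reduction $\psi_k\colon\Gamma_0\to(\Z/k)^2$ is surjective on each cusp group, and its kernel there is the group of $k$th powers.

Fix such a prime $k_0$ and put $\Gamma_1=\ker\psi_{k_0}$. In the corresponding cover, $Y$ has $k_0^2$ lifts. Their complement is connected, because $X_0\setminus Y$ is connected and contains a cusp. The dual graph thus gives a surjection of $\Gamma_1$ onto a free group of rank $k_0^2$ which kills $\Lambda$ and all cusp groups. We compose it with a surjection onto the affine group $Q=\bF_\ell\rtimes\bF_\ell^\times$, where $\ell$ is a large prime, and call the kernel $\Gamma_2$. Finally, for a large prime $k$, let $X$ be the cover with group $\Gamma_2\cap\ker\psi_k$. It is homothetic and its group contains $\Lambda$. Since $\psi_k$ is surjective on $\Gamma_2$, the group $Q$ acts on $X$ by deck transformations.

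Let $X_2$ be the cover with group $\Gamma_2$. The covering $X\to X_2$ has degree $k^2$ and is bijective on cusps. So pull-back is an isomorphism on $H^1_-$ which multiplies lengths by $k$, and $R_1(X)\le k^{C}R_1(X_2)$ with $C$ independent of $k$. As $\vol(X)=k^2\vol(X_2)$, the first inequality follows from \eqref{uniform} when $k$ is large.

For a subgroup $A\subset Q$, let $\nu_A\in\Z[Q]$ be the sum of its elements. Let $U\subset Q$ be the group of translations and let $Q_x$ be the stabilizer of $x\in\bF_\ell$. Each non-trivial element of $Q$ lies in exactly one of these subgroups, so
\[
\ell=\nu_U+\sum_{x\in\bF_\ell}\nu_{Q_x}-\nu_Q .
\]
On $H^2_{\tor}(X)$ the operator $\nu_A$ factors through $H^2_{\tor}(A\bsl X)$. The groups $Q_x$ are conjugate, and $\nu_Q$ is a multiple of $\nu_U$. Hence the linear bound gives
\[
\log e(X)\le\log\ell+\lt(U\bsl X)+\lt(Q_0\bsl X)\le\log\ell+\frac{C'\vol(X)}{\ell-1},
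\]
where $C'$ depends only on $\Gamma$ and $L$. It remains to choose first $\ell$ and then $k$ large.
\end{proof}

\section{Restriction of Eisenstein classes to a closed surface}\label{eis}

Let $(\Gamma_0,\Lambda,r)$ be a marked group. The point of the next proposition is that $j$ does not depend on $\Lambda'$.

\begin{proposition}\label{onto}
Let $L$ be convergent. For all large $j$ and every finite index subgroup $\Lambda'\subset\Lambda$, the restriction map
\[
H^1(\Delta_j\cap r^{-1}(\Lambda');V)\to H^1(\Lambda';V)
\]
is surjective.
\end{proposition}

The proof combines Eisenstein cocycles, in a form close to that of Sczech \cite{Sc}, with the potentials of Bers \cite{Be}. Since $V_{p,q}\cong V_{q,p}$ over $\R$, we may assume that $V=V_{p,q}$ with $p-q\ge3$. We realize $V$ as the space of polynomials of bidegree $(p,q)$ in $(z,\bar z)$, $z\in\C^2$, with $(gf)(z)=f(g^{-1}z)$. Put $[z,v]=z_1v_2-z_2v_1$ and $\langle z,v\rangle=z_1\bar v_1+z_2\bar v_2$. For $v\ne0$ and $g\in\SL(2,\C)$ define
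\[
\kappa_v(z)=\frac{\overline{[z,v]}^{\,q}}{[z,v]}\left(\frac{\langle z,v\rangle}{|v|^2}\right)^{p+1},\qquad
b(g,v)=g\kappa_{g^{-1}v}-\kappa_v .
\]
The linear forms $\langle z,v\rangle/|v|^2$ and $\langle g^{-1}z,g^{-1}v\rangle/|g^{-1}v|^2$ agree on $\C v$. So the pole cancels and $b(g,v)\in V$. The function $b$ is continuous, and its definition and homogeneity in $v$ give
\begin{equation}\label{cocycle}
b(gh,v)=g\,b(h,g^{-1}v)+b(g,v),\qquad |b(g,v)|\le C_g|v|^{-(p-q+2)} .
\end{equation}

Let $S$ be a finite $\Lambda$-set, on which $\Gamma_0$ acts through $r$. We give $\C^S$ and $V\otimes\C^S$ the supremum norm over $S$. For a subgroup $\Delta\subset\Gamma_0$ and $a\in\C^S$ put
\[
E^\Delta_{v,a}(g)=\sum_{\gamma\in\Delta/\Delta_v}b(g,\gamma v)\otimes r(\gamma)a,\qquad g\in\Delta .
\]
The terms are well defined, because the stabilizer $\Delta_v$ of $v$ is unipotent. If $v\in F^2$, the orbit of $v$ lies in a lattice of $\C^2$, and the series converges absolutely since $p-q+2>4$. Let $\Omega\subset\bP^1(\C)$ be the union of the two discs preserved by $\Lambda$. If $\Delta=\Lambda$, the series also converges absolutely and locally uniformly for $v$ over $\Omega$. Indeed, there $|\lambda v|$ is comparable to $\|\lambda\|$, and $O(R^2)$ elements of $\Lambda$ have norm at most $R$. In both cases \eqref{cocycle} shows that $E^\Delta_{v,a}$ is a $1$-cocycle with values in $V\otimes\C^S$.

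For a cocycle $\xi$ on $\Lambda$, let $\|\xi\|$ be the maximum of its norm on a fixed finite generating set.

\begin{lemma}\label{sample}
There are $v_1,\dots,v_s\in F^2$ over $\Omega$ and a constant $C$, all independent of $S$, with the following property. For every cocycle $\xi\colon\Lambda\to V\otimes\C^S$ there are $a_1,\dots,a_s\in\C^S$ with $|a_i|\le C\|\xi\|$ such that $\xi-\sum_iE^\Lambda_{v_i,a_i}$ is cohomologous to a cocycle of norm at most $\frac14\|\xi\|$.
\end{lemma}

\begin{proof}
Let $\cL^{p,q}$ be the line bundle on $\bP^1(\C)$ whose sections are the functions on $\C^2\setminus0$ which are homogeneous of bidegree $(p,q)$. By Bol's identity, the operator $\cB=(\pa/\pa\bar\zeta)^{q+1}$, written in the coordinate $z=(\zeta,1)$, is an $\SL(2,\C)$-equivariant elliptic operator from $\cL^{p,q}$ to $\cL^{p,-q-2}$. It kills $V$. For $v_w=(w,1)$ we have $\cB\kappa_{v_w}=\pi q!\,\delta_w$. We extend $\cB$ to sections with values in $\C^S$ and write $\cB_\Lambda$ for the induced operator on $\Lambda\bsl\Omega$.

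Choose $\eta\in C_c^\infty(\Omega)$ with $\sum_{\lambda\in\Lambda}\eta\circ\lambda^{-1}=1$ on $\Omega$ and $\infty\notin\supp\eta$. The smooth section
\[
\Psi_\xi=-\sum_{\lambda\in\Lambda}(\eta\circ\lambda^{-1})\,\xi(\lambda)
\]
over $\Omega$ satisfies $\lambda\Psi_\xi-\Psi_\xi=\xi(\lambda)$. Hence $\mu_\xi=\cB\Psi_\xi$ is $\Lambda$-invariant. Only finitely many terms are non-zero near $\supp\eta$, so
\begin{equation}\label{mubound}
|\mu_\xi(v_w)|\le C_1\|\xi\|\qquad(w\in\supp\eta),
\end{equation}
with $C_1$ independent of $S$. Any other smooth solution of $\lambda\Psi-\Psi=\xi(\lambda)$ differs from $\Psi_\xi$ by an invariant section, and for a coboundary there is a solution in $V\otimes\C^S$. We thus get a linear map
\[
\sigma\colon H^1(\Lambda;V\otimes\C^S)\to\coker\cB_\Lambda,\qquad[\xi]\mapsto[\mu_\xi].
\]

Conversely, let $\mu$ be a smooth invariant section of $\cL^{p,-q-2}\otimes\C^S$ over $\Omega$. Put
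\[
\Phi=\frac1{\pi q!}\sum_{\lambda\in\Lambda}\int\eta(w)\,\kappa_{\lambda v_w}\otimes\lambda\big(\mu(v_w)\big)\,dA(w),
\]
where $dA$ is Lebesgue measure. The series converges in $L^1$, because the $L^1$-norm of $\kappa_v$ on the unit sphere is a constant times $|v|^{-(p-q+2)}$. As $\kappa_{\lambda v}-\lambda\kappa_v\in V$, we have $\cB\Phi=\sum_\lambda\lambda(\eta\mu)=\mu$ on $\Omega$. In particular $\Phi$ is smooth there. Moreover $\lambda\Phi-\Phi=\beta_\mu(\lambda)$, where
\begin{equation}\label{beta}
\beta_\mu=\frac1{\pi q!}\int\eta(w)\,E^\Lambda_{v_w,\mu(v_w)}\,dA(w).
\end{equation}
Therefore $\sigma[\beta_\mu]=[\mu]$, and $\sigma$ is surjective.

We now count dimensions. Let $h$ be the genus of $Y$. Since $p\ne q$, no finite index subgroup of $\Lambda$ has a non-zero invariant vector in $V$ or in its dual. So $H^1(\Lambda;V\otimes\C^S)$ has dimension $(p+1)(q+1)(2h-2)|S|$. On each of the two components of $\Lambda\bsl\Omega$ the bundle $\cL^{p,i}$ has degree $(i-p)(h-1)$. The principal symbol of $\cB_\Lambda$ is that of a composition of Cauchy--Riemann operators on the bundles $\cL^{p,i}\otimes\C^S$ with $i=q,q-2,\dots,-q$. By Riemann--Roch, its index is
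\[
2|S|\sum_i(i-p-1)(h-1)=-(p+1)(q+1)(2h-2)|S|.
\]
The surjection $\sigma$ is therefore bijective. It follows that $\xi$ is cohomologous to $\beta_{\mu_\xi}$.

Finally we replace \eqref{beta} by a Riemann sum. Divide $\supp\eta$ into small Borel sets $A_1,\dots,A_s$, choose $w_i\in F\cap\Omega$ close to $A_i$, and put
\[
v_i=v_{w_i},\qquad a_i=\frac1{\pi q!}\int_{A_i}\eta(w)\mu_\xi(v_w)\,dA(w).
\]
For each generator $g$ of $\Lambda$,
\[
|E^\Lambda_{v,a}(g)-E^\Lambda_{v',a}(g)|\le|a|\sum_{\lambda\in\Lambda}|b(g,\lambda v)-b(g,\lambda v')|.
\]
The last sum does not involve $S$, and it tends to $0$ locally uniformly as $v'\to v$. By \eqref{mubound}, a single sufficiently fine subdivision therefore works for all $S$ and $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{onto}]
For $v\in F^2\setminus0$ we have $\bigcap_j\Delta_jv=\Lambda v$. Indeed, suppose that $u=\gamma_jv$ with $\gamma_j\in\Delta_j$ for all $j$. Then $\lambda=r(\gamma_j)$ does not depend on $j$, and $u\equiv\lambda v$ modulo $j!$ times a fixed lattice. So $u=\lambda v$.

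By absolute convergence, it follows that
\[
\big\|E^{\Delta_j}_{v_i,a}\big|_\Lambda-E^\Lambda_{v_i,a}\big\|\le\frac{|a|}{4sC}\qquad(1\le i\le s)
\]
for all large $j$, uniformly in $S$ and $a$. We give $H^1(\Lambda;V\otimes\C^S)$ the quotient norm. By Lemma~\ref{sample}, the distance from any class to the image of $H^1(\Delta_j;V\otimes\C^S)$ is at most half of its norm. A subspace with this property is the whole space. Now take $S=\Lambda/\Lambda'$ and apply Shapiro's lemma.
\end{proof}

Given finitely many convergent modules, we replace $\Gamma_0$ by $\Delta_j$ for a large $j$ and call the resulting marked group \emph{ample}. Let $Z\to Y$ be a connected finite cover with group $\Lambda'$. It embeds in the cover $X_Z$ with group $r^{-1}(\Lambda')$. The \emph{cap} $W_Z$ is the connected manifold obtained by cutting $X_Z$ along $Z$. Its boundary consists of two copies of $Z$ and the tori $T_Z=\pa X_Z$. By the linear bound there is a constant $C_0$, independent of $Z$, such that
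\begin{equation}\label{capbound}
\vol(W_Z)=\deg(Z/Y)\vol(X_0),\qquad \lt H_1(W_Z,T_Z)\le C_0\vol(W_Z).
\end{equation}

\begin{proposition}\label{glue}
Let the marked group be ample. Let $X'$ be a finite cover of $X_0$, possibly disconnected, and let $Z'\subset X'$ be a union of lifts of $Y$. Let $X$ be a cover obtained by cutting $X'$ along $Z'$ and gluing each new boundary surface to a boundary surface of a disjoint union $W$ of caps. Then
\[
\lt X\le\lt H_1(X',Z'\cup\pa X')+C_0\vol(W).
\]
\end{proposition}

\begin{proof}
For a single cap, consider the Mayer--Vietoris sequence
\[
H_2(X_Z,T_Z;V)\to H_1(Z;V)\to H_1(W_Z,T_Z;V)\to H_1(X_Z,T_Z;V).
\]
The first map is Poincar\'e dual to the restriction $H^1(X_Z;V)\to H^1(Z;V)$, so it is surjective. Hence the last map is injective. By \eqref{interior}, the map $H_1(W_Z)\to H_1(W_Z,T_Z)$ therefore has finite image.

Let $T$ be the union of the boundary tori of $W$, so that $\pa X=T\cup\pa X'$. By excision, the sequence of the triple $(X,W\cup\pa X',\pa X)$ takes the form
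\[
H_2(X,W\cup\pa X')\to H_1(W,T)\to H_1(X,\pa X)\to H_1(X',Z'\cup\pa X').
\]
The first map factors through $H_1(W)$, so its image is finite. The claim follows from \eqref{exact} and \eqref{capbound}.
\end{proof}

\section{Torsion relative to a closed surface}\label{rel}

Let $\Gamma_1\subset\Gamma_0$ be a finite index subgroup containing $\Lambda$, and let $X_1\supset Y$ be the corresponding cover. Let $\phi\colon\Gamma_1\to\Z$ be the surjection given by a fibration of $X_1$. In this section we assume that $\phi(u)=1$ for some $u\in\Lambda$. The fiber group $K=\ker\phi$ is free; let $x_1,\dots,x_m$ be a basis. For $w\in K$ write
\[
dw=(\pa w/\pa x_1,\dots,\pa w/\pa x_m)\in\Z[K]^m
\]
for the row of Fox derivatives.

Let $\cD$ be the division closure of $\Q[K]$ in the algebra of operators affiliated with the von Neumann algebra of $K$. It is a skew field, and rank over $\cD$ is von Neumann rank. For a subgroup $A\subset K$, let $U(A)\subset\cD^m$ be the left $\cD$-span of the rows $dw$ with $w\in A$, and put
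\[
\widetilde A=\{w\in K:\ dw\in U(A)\}.
\]
This subgroup is the $L^2$-closure of $A$. We use the following theorem of Jaikin-Zapirain \cite[Theorem~1.1, Corollary~1.4 and the remark after it]{JZ}: \emph{if $A$ is finitely generated, then so is $\widetilde A$.}

\begin{lemma}\label{span}
There are $w_1,\dots,w_m\in K\cap\Lambda$ such that $dw_1,\dots,dw_m$ span $\cD^m$.
\end{lemma}

\begin{proof}
Put $A=K\cap\Lambda$. This group is non-abelian, since it contains the commutator subgroup of $\Lambda$. As $\cD^m$ has finite dimension, $U(A)=U(A_0)$ for some finitely generated $A_0\subset A$. So $\widetilde A=\widetilde{A_0}$ is finitely generated. Conjugation by $u$ preserves $A$ and extends to $\cD$, hence it preserves $\widetilde A$.

Give the fiber a hyperbolic structure of finite area, and suppose that $\widetilde A$ has infinite index in $K$. Then the convex core of $\widetilde A\bsl\bH^2$ is bounded by finitely many closed geodesics, and there is at least one. The monodromy lifts to this surface and permutes their homotopy classes. This is impossible, because the monodromy is pseudo-Anosov.

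So $\widetilde A$ has finite index, and it contains some power $x_i^k$, $k\ge1$, of each $x_i$. Since $d(x_i^k)=(1+x_i+\dots+x_i^{k-1})\,dx_i$, we get $dx_i\in U(A)$. Thus $U(A)=\cD^m$.
\end{proof}

\begin{proposition}\label{small}
Given finitely many modules and $\eps>0$, there is a connected homothetic cover $X'$ of $X_1$ such that the preimage $Z'$ of $Y\subset X_1$ satisfies, for each of these modules,
\[
\lt H_1(X',Z'\cup\pa X')\le\eps\vol(X').
\]
\end{proposition}

\begin{proof}
Fix $n\ge1$, and let $X'$ be the cover with group
\[
\Gamma'=\phi^{-1}(n\Z)\cap\Gamma[j!].
\]
This group is normal in $\Gamma_1$, and it is homothetic for large $j$. Put $I=[\Gamma_1:\Gamma']$. We shall show that, as $j\to\infty$,
\begin{equation}\label{goal}
\lt H_1(X',Z'\cup\pa X')\le CI/n+o(I)
\end{equation}
with $C$ independent of $n$. The proposition then follows by choosing first $n$ and then $j$ large.

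Let $M=L\otimes\Z[\Gamma'\bsl\Gamma_1]$, with the diagonal right action of $\Gamma_1$. A basis of $L$ gives a basis of $M$, which we declare orthonormal. Every fixed element of $\Z[\Gamma_1]$ then acts with norm bounded independently of $n$ and $j$. The values of $\phi$ modulo $n$ give a decomposition $M=\bigoplus_{i\in\Z/n}M_i$ into $K$-modules with $M_iu=M_{i+1}$, and $\rk M_0=I\rk L/n$.

The group $\Gamma_1$ is generated by $x_1,\dots,x_m,u$, with relations expressing each $ux_iu^{-1}$ as an element of $K$. Let $J$ be the matrix over $\Z[K]$ with rows $d(ux_iu^{-1})$. In homology relative to $Y$ the generator $u\in\Lambda$ is killed. So Shapiro's lemma and Fox calculus give
\[
H_1(X',Z')=H_1(X_1,Y;M)=M^m/\cR .
\]
Here $\cR$ is generated by the vectors $yu-yJ$ with $y\in M^m$, and by the vectors $y\,d\lambda$ with $y\in M$ and $\lambda$ in a finite generating set of $\Lambda$. By $d\lambda$ we mean the row of derivatives, with respect to the $x_i$, of a fixed word representing $\lambda$. We include $w_1,\dots,w_m$ in the generating set. Letting $y$ run over basis vectors, we obtain generators of $\cR$ whose norms are bounded independently of $n$ and $j$.

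Let $\cR'\supset\cR$ be the preimage in $M^m$ of the image of $H_1(\pa X')$. For a component $T$ of $\pa X'$, the space $H_1(T)\otimes\Q$ is spanned by the transfers of finitely many fixed cycles on $\pa X_1$. So $\cR'\otimes\Q$ is spanned by $\cR$ together with, for each $T$, a bounded number of vectors of $\cR'$ of norm $O(k_T)$. Since $\sum_Tk_T=O(I)$ and $\min_Tk_T\to\infty$,
\begin{equation}\label{cusps}
\sum_T(1+\log k_T)=o(I).
\end{equation}
The exact sequence $0\to M^m/\cR'\to H_1(X',Z'\cup\pa X')\to H_0(\pa X')$ and Lemma~\ref{H0} now reduce \eqref{goal} to the same bound for $\lt(M^m/\cR')$.

The relations $yu=yJ$ with $y\in M_i^m$ and $0\le i\le n-2$ eliminate $M_1^m,\dots,M_{n-1}^m$. They define a projection $\Pi\colon M^m\to M_0^m$ with kernel contained in $\cR$, whose norm is bounded independently of $j$. Thus
\[
M^m/\cR'=M_0^m/\Pi(\cR').
\]
The vectors $y\,dw_i$, with $y$ a basis vector of $M_0$, already lie in $M_0^m$. We claim that they span a subspace of codimension $o(I)$.

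By Lemma~\ref{span}, the matrix with rows $dw_i$ has full von Neumann rank. Twisting a matrix over the group ring of a sofic group by a finite dimensional complex representation multiplies its von Neumann rank by the dimension of that representation \cite{BJ}; for locally indicable groups see also \cite{KS}. So the twist of our matrix by $L$ is a square matrix over $\Z[K]$ of full von Neumann rank. As a $K$-module, $M_0$ is a sum of copies of $L\otimes\Z[K/(K\cap\Gamma')]$, and the normal subgroups $K\cap\Gamma'$ decrease to $\{1\}$. The claim therefore follows from L\"uck's approximation theorem \cite{Lu}.

We now choose a basis of $\Pi(\cR')\otimes\Q$ and apply Lemma~\ref{gabber}. We first take a maximal independent set among the vectors $y\,dw_i$. There are at most $m\rk M_0$ of them and their norms are bounded independently of $n$, so they contribute at most $CI/n$. We complete the basis with $o(I)$ images under $\Pi$ of the other vectors listed above. Those coming from $\cR$ have norm bounded independently of $j$, so they contribute $o(I)$. Those coming from the boundary tori contribute $o(I)$ by \eqref{cusps}. This proves \eqref{goal}.
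\end{proof}

\section{Proof of the main result}\label{proof}

\begin{proposition}\label{step}
Let $\Gamma^*\subset\Gamma$ have finite index, let $\theta\in[0,1]$ and $\eps>0$, and fix finitely many convergent modules. There is a connected homothetic cover $X$ with $\pi_1X\subset\Gamma^*$ such that, for each of these modules,
\[
\left|\frac{\lt X}{\vol(X)}-\theta\,c(L)\right|\le\big(5+c(L)\big)\eps .
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{marked} and Proposition~\ref{onto}, there is an ample marked group $(\Gamma_0,\Lambda,r)$ with $\Gamma_0\subset\Gamma^*\cap\Gamma[N_\eps]$. Let $C_0$ be as in \eqref{capbound}.

\emph{A cover with little torsion.} Let $\phi\colon\Gamma_0\to\Z$ come from a fibration. Its kernel is free, so $\phi(\Lambda)\ne0$. For large $j$, the group
\[
\Gamma_1=\Delta_j\cap\phi^{-1}(\phi(\Lambda))
\]
has index at least $C_0/\eps$ in $\Gamma_0$. After rescaling $\phi$, it satisfies the assumption of \S\ref{rel}. Let $X'\supset Z'$ be given by Proposition~\ref{small}. We cut $X'$ along every component $Z$ of $Z'$ and insert the cap $W_Z$ there. This gives a connected homothetic cover $B$ of $X_0$. The degree of $Z'$ over $Y$ equals the degree of $X'$ over $X_1$. So the caps have total volume $\vol(X')/[\Gamma_0:\Gamma_1]$, and
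\begin{equation}\label{bad}
\lt H_1(X',Z'\cup\pa X')+C_0\sum_Z\vol(W_Z)\le2\eps\vol(B).
\end{equation}
By Proposition~\ref{glue}, $\lt B\le2\eps\vol(B)$. This settles the case $\theta=0$.

\emph{A cover with maximal torsion.} Fix a component $Z_1$ of $Z'$, with group $\Lambda_1$. Let $s$ be the product of $\rk L$ and the number of cells of a triangulation of $Z_1$. We apply Proposition~\ref{good} to the marked group $(r^{-1}(\Lambda_1),\Lambda_1,r)$. It gives a connected homothetic cover $G$ containing a copy of $Z_1$ such that, with $e=e(G)$,
\begin{equation}\label{Gbound}
|\lt G-c(L)\vol(G)|\le2\eps\vol(G),\qquad 4s\log e\le\eps\vol(G).
\end{equation}
We take $G$ so large that both $\vol(B)$ and $\lt H_0(Z_1)+C_0\vol(W_{Z_1})$ are at most $\eps\vol(G)$.

\emph{Mixing the two.} Take $G$ cut along $Z_1$, one cap $W_{Z_1}$, and $k\ge0$ copies of $B$, each cut along one of the two surfaces where its cap $W_{Z_1}$ is attached. Each of these pieces is connected and has one positive and one negative boundary surface isomorphic to $Z_1$. We glue them in a cycle, in such a way that every gluing has a cap on exactly one side. The result is a connected homothetic cover $X$ with
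\[
\vol(X)=\vol(G)+\vol(W_{Z_1})+k\vol(B).
\]
For $k=0$ the ratio $\vol(G)/\vol(X)$ is at least $1-\eps$, and it decreases to $0$ in steps of size at most $\eps$. So we can choose $k$ with
\begin{equation}\label{ratio}
\left|\frac{\vol(G)}{\vol(X)}-\theta\right|\le\eps .
\end{equation}

We first bound $\lt X$ from above. In the exact sequence
\[
H_1(Z_1)\to H_1(G,\pa G)\to H_1(G,Z_1\cup\pa G)\to H_0(Z_1)
\]
the first map has finite image by \eqref{interior}. So $\lt H_1(G,Z_1\cup\pa G)\le\lt G+\lt H_0(Z_1)$. We apply Proposition~\ref{glue} to the disjoint union of $G$ and $k$ copies of $X'$. With \eqref{bad} this gives
\begin{equation}\label{upper}
\lt X\le\lt G+3\eps\vol(X).
\end{equation}

For the lower bound, cut $X$ along the two copies of $Z_1$ which bound the piece coming from $G$, and call the result $P$. Gluing these surfaces in the other way gives the disjoint union of $G$ and another cover $G'$. The cohomology groups of $Z_1$ with coefficients in $L/eL$ have order at most $e^s$. By Mayer--Vietoris, the orders of $H^2(X;L/eL)$ and $H^2(G\sqcup G';L/eL)$ are therefore both within a factor $e^{2s}$ of the order of $H^2(P;L/eL)$.

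For $X$ and for $G\sqcup G'$ we have $H^3=0$, so that $H^2(\,\cdot\,;L/eL)=H^2(\,\cdot\,)\otimes\Z/e$. They have the same cusps, so their groups $H^2$ have the same rank. Since $e$ kills $H^2_{\tor}(G)$, it follows that
\[
|H^2_{\tor}(X)|\ge|H^2_{\tor}(X)\otimes\Z/e|\ge e^{-4s}\,|H^2_{\tor}(G)| .
\]
By \eqref{Gbound}, $\lt X\ge\lt G-\eps\vol(X)$. Together with \eqref{Gbound}, \eqref{ratio} and \eqref{upper}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) was proved in \S\ref{covol}. As $\Gamma$ is finitely generated, there are only countably many convergent modules up to isomorphism; we enumerate them. Suppose that $\Gamma_{i-1}$ has been chosen, starting with $\Gamma$ itself. We apply Proposition~\ref{step} to the subgroup $\Gamma_{i-1}\cap\Gamma_i^*\cap\Gamma[i!]$, to $\eps=1/i$ and to the first $i$ modules, and let $\Gamma_i$ be the fundamental group of the resulting cover. The groups $\Gamma_i$ decrease, are homothetic and satisfy $\Gamma_i\subset\Gamma_i^*\cap\Gamma[i!]$. So they form an admissible sequence with trivial intersection, and \eqref{rate} holds for every convergent module.
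\end{proof}

\end{document}
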